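\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\Pj}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On the Levi problem for elliptic systems]{On the Levi problem for elliptic systems with constant coefficients and for the octonionic Hessian complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

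\begin{abstract}
We study the highest degree in which the compatibility complex of a homogeneous elliptic system with constant coefficients has cohomology on a bounded smooth domain. For every such system we bound this degree from above and below in terms of Levi forms, depths and the topology of the domain. The characteristic variety may have arbitrary singularities. For all systems with polyharmonic solutions the bounds coincide on an open dense set of domains. For systems with regular characteristic cones we obtain an exact formula on every bounded smooth domain. In particular, the octonionic Hessian complex is exact if and only if the second fundamental form has nonnegative trace on every real $2$-plane in a tangent octonionic line. Such a domain is the domain of existence of an octonionic pluriharmonic function. The main tools are a Penrose transform over a desingularized characteristic variety and a weighted $L^2$ estimate that is uniform along the exceptional set.
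\end{abstract}
\maketitle

\section{Introduction}

The octonionic Hessian on $\Oc^2$ was introduced by Alesker \cite{Al}. It underlies the octonionic Calabi--Yau theorem of Alesker--Gordon \cite{AG}, the pluripotential theory of Wang \cite{W2}, and the solution of the Dirichlet problem by Ma--Wu--Zhu \cite{MWZ}. Shi and Wang \cite{SW} showed that it is the first operator $\mathcal D_0$ of an elliptic complex
\begin{equation}\label{co}
C^\infty(\Omega,\mathcal V_0)\xrightarrow{\mathcal D_0}C^\infty(\Omega,\mathcal V_1)\xrightarrow{\mathcal D_1}\cdots\xrightarrow{\mathcal D_4}C^\infty(\Omega,\mathcal V_5)\to0 .
\end{equation}
Here $\mathcal V_0=\mathcal V_5=\R$, $\mathcal V_2=\mathcal V_3=\Oc^2$, and $\mathcal V_1=\mathcal V_4=\mathcal H_2(\Oc)$ is the space of Hermitian $2\times2$ matrices. The operators are recalled in \eqref{symbols}. Functions annihilated by $\mathcal D_0$ are called \emph{octonionic pluriharmonic} (OPH). The equations
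\begin{equation}\label{inhom}
\mathcal D_jf=u,\qquad\text{where }\ \mathcal D_{j+1}u=0,
\end{equation}
are treated in \cite{SW} on the whole space. The case $j=0$ is the octonionic $\partial\bar\partial$-lemma, proved on convex domains in \cite{AG}. The basic question is on which domains these equations can be solved.

For $\bar\partial$ this is the cohomological form of the Levi problem, and the answer is pseudoconvexity. More precisely, the highest degree of nonzero Dolbeault cohomology of a bounded smooth domain is the largest number of negative eigenvalues of its Levi form, by Andreotti--Grauert \cite{AnG} and Eastwood--Vigna Suria \cite{ES}. For general systems with constant coefficients, the theorem of Ehrenpreis, Malgrange and Palamodov gives exactness on convex domains \cite{Ma,P}. Palamodov \cite{P} and Kawai \cite{K2} proved vanishing theorems on completely $k$-convex sets, and Kawai \cite{K1} proved finiteness theorems by microlocal methods. Wang \cite{W1} solved the Neumann problem for the $k$-Cauchy--Fueter complex on $k$-pseudoconvex domains in $\R^4$. These results give sufficient conditions. Our aim is an exact answer for general elliptic systems, of which \eqref{co} is one instance.

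Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. Let $\rho$ be a defining function, equal to the signed distance near $\partial\Omega$, and let $\nu=\nabla\rho$ be the outer normal. On $\C^n$ we use the \emph{bilinear} product $v\cdot\zeta$, and $\perp$ refers to it. For a real function $\varphi$ put
\[
\varphi''(v)=\sum_{j,k}\frac{\partial^2\varphi}{\partial x_j\partial x_k}v_j\bar v_k,\qquad v\in\C^n .
\]
The ring $R=\C[\zeta_1,\dots,\zeta_n]$ acts on $E=C^\infty(\Omega,\C)$ by $\zeta_j=\partial/\partial x_j$. A \emph{homogeneous elliptic system} is a finitely generated graded $R$-module $M\ne0$ whose support has no real point other than $0$. A free resolution of $M$ gives the compatibility complex of the system, with cohomology $\Ext_R^j(M,E)$. Set
\[
\cd(\Omega,M)=\max\{j:\Ext^j_R(M,E)\ne0\},\qquad b(\Omega)=\max\{j:H^j(\Omega,\C)\ne0\}.
\]
Thus the complex is exact in all positive degrees if and only if $\cd(\Omega,M)=0$.

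The \emph{characteristic cones} of $M$ are the irreducible components of positive dimension of the supports of the modules $\Ext_R^k(M,R)$. There are finitely many of them. For such a cone $Z$, let $M_Z$ be the localization of $M$ at the ideal of $Z$. We write $\depth M$ for the depth at the origin. At a smooth point $\zeta$ of $Z$, put $N_\zeta=(T_\zeta Z)^\perp$. A \emph{conormal pair} is a limit $(\zeta,N)$ of such pairs $(\zeta',N_{\zeta'})$, with $\zeta\ne0$. If $x\in\partial\Omega$ and $\re\zeta=\nu(x)$, the \emph{Levi form} at $(x,\zeta,N)$ is the restriction of $\rho''$ to
\[
K=N\cap(\re\zeta)^\perp .
\]
At smooth points of $Z$ this is the usual generalized Levi form of the theory of overdetermined systems (cf.\ \cite{K1}). We define three indices $q^-(Z)\le q(Z)\le q^+(Z)$:
\begin{itemize}
\item $q(Z)$ is the largest number of negative eigenvalues of a Levi form;
\item $q^+(Z)$ is the largest number of nonpositive eigenvalues of a Levi form;
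\item $q^-(Z)$ is the largest number of negative eigenvalues of a nondegenerate Levi form with $\zeta$ a smooth point and $K\ne N$, or $-\infty$ if there is none.
\end{itemize}
Put
\begin{equation}\label{lambda}
\lambda(\Omega,M)=\max\Big\{b(\Omega)-\depth M,\ \max_Z\big(q(Z)-\depth M_Z\big)\Big\},
\end{equation}
and define $\lambda^\pm(\Omega,M)$ in the same way from $q^\pm$.

We call $Z$ \emph{simple} if $K\ne N$ for all conormal pairs. This is automatic when a power of the Laplacian annihilates $M$, because then $\zeta\in N$ and $\zeta\cdot\re\zeta=|\zeta|^2/2$. So it holds for the Cauchy--Fueter systems, for several Dirac operators, and for all homogeneous systems imposed on holomorphic functions. We call $Z$ \emph{regular} if it is simple, smooth outside $0$, and no $N_\zeta$ contains a nonzero real vector.

\begin{thm}\label{main}
Let $M$ be a homogeneous elliptic system, and let $\Omega$ be a bounded domain with smooth boundary.

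{\rm(1)} We have $\lambda^-(\Omega,M)\le\cd(\Omega,M)\le\lambda^+(\Omega,M)$.

{\rm(2)} If the characteristic cones are simple, in particular if a power of the Laplacian annihilates $M$, then
\begin{equation}\label{formula}
\cd(\Omega,M)=\lambda(\Omega,M)
\end{equation}
for a set of domains that is open and dense in the $C^\infty$ topology.

{\rm(3)} If the characteristic cones are regular, then \eqref{formula} holds for every $\Omega$. If in addition $M$ is Cohen--Macaulay of positive dimension, then $\cd(\Omega,M)=\max_Zq(Z)$. In this case the compatibility complex is exact in positive degrees if and only if all Levi forms are positive semidefinite.
\end{thm}

Parts (1) and (2) allow singular and nonreduced characteristic varieties. Part (3) allows the Levi forms to degenerate arbitrarily. Outside the cases (2) and (3) we obtain only the two bounds.

We now return to \eqref{co}. Each tangent hyperplane of $\partial\Omega\subset\Oc^2$ contains exactly one octonionic line $\Lambda$. After a rotation in ${\rm Spin}(9)$ we have $\nu=(1,0)$ and $\Lambda=\{0\}\times\Oc$. Right multiplication by an imaginary unit $u\in S^6$ is a complex structure on $\Lambda$, and
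\begin{equation}\label{Lu}
\mathcal L_u(X)=\rho''(X)+\rho''(Xu),\qquad X\in\Lambda,
\end{equation}
is a Hermitian form on $(\Lambda,u)\cong\C^4$.

\begin{thm}\label{oct}
Let $\Omega\subset\Oc^2$ be a bounded domain with smooth boundary.

{\rm(1)} The highest degree in which \eqref{co} has nonzero cohomology equals the largest number of negative eigenvalues of the forms $\mathcal L_u$ on $\partial\Omega\times S^6$.

{\rm(2)} The equations \eqref{inhom} are solvable in $C^\infty(\Omega)$ for all $j$ and all compatible smooth data if and only if the two smallest eigenvalues of $\rho''|_\Lambda$ satisfy
\begin{equation}\label{twoconvex}
\kappa_1+\kappa_2\ge0\quad\text{at every point of }\partial\Omega .
\end{equation}

{\rm(3)} If \eqref{twoconvex} holds, some OPH function on $\Omega$ extends across no boundary point.
\end{thm}

A domain is \emph{strictly octonionic pseudoconvex} if it has a defining function with positive octonionic Hessian along the boundary \cite{MWZ}. This is the natural condition for the Monge--Amp\`ere equation, but it does not imply the $\partial\bar\partial$-lemma.

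\begin{cor}\label{torus}
Let $\Omega_t$ be the set of points of $\Oc^2$ at distance less than $1$ from a circle of radius $t>1$ in the real plane $\R^2\subset\Oc^2$. The octonionic $\partial\bar\partial$-lemma holds on $\Omega_t$ if and only if $t\ge2$. For $8/7<t<2$ it therefore fails on a strictly octonionic pseudoconvex domain.
\end{cor}

The proof transfers the problem to a product $\Omega\times Y$, where $Y$ desingularizes $\Pj(Z)$. This is modelled on the Penrose transform \cite{EPW} and on the Radon transform of Henkin--Polyakov \cite{HP}. We then use the $L^2$ method of Andreotti--Vesentini \cite{AV} and H\"ormander \cite{H}; see also Ji--Yao \cite{JY} for elliptic structures. The difficulty is that the Levi form acquires extra null directions along the exceptional set. We compensate for them by a high power of an ample line bundle. This changes the system, but an algebraic argument shows that the change does not affect the answer.

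Section 2 contains that algebraic argument and computes the characteristic cone of \eqref{co}. Section 3 constructs the transform. Section 4 proves the weighted estimate and the finiteness and approximation theorems. Section 5 proves nonvanishing and completes the proofs.

\section{Preliminaries}

\subsection{Reduction to a single cone}
For a finitely generated $R$-module $S$, put
\[
w(S)=\inf\{i:\Tor_i^R(S,E)\ne0\}.
\]
The following proof uses the depth of a complex, as in Foxby \cite{F}.

\begin{prop}\label{alg}
{\rm(1)} The number $w(S)$ depends only on $Z=\supp S$, so we may denote it by $w(Z)$. We have $w(\{0\})=n-b(\Omega)$.

{\rm(2)} As $Z$ runs over $\{0\}$ and the characteristic cones of $M$,
\[
\cd(\Omega,M)=\max_Z\big(\pd M_Z-w(Z)\big),\qquad \pd M_Z=\codim Z-\depth M_Z .
\]

{\rm(3)} If $S$ is graded and $\dim_\C\Tor_i^R(S,E)<\infty$ for $i<i_0$, then $w(S)\ge\min\{i_0,n-b(\Omega)\}$.
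\end{prop}

\begin{proof}
For a bounded complex $C$, let $\inf C$ and $\sup C$ be the extreme degrees of its cohomology. For a prime $\mathfrak p$ with residue field $k(\mathfrak p)$, put
\[
\depth_{\mathfrak p}C=\inf{\rm RHom}_{R_{\mathfrak p}}(k(\mathfrak p),C_{\mathfrak p}).
\]
This number is at least $\inf C$, with equality when $\mathfrak p$ is an associated prime of the first nonzero cohomology module.

Let $E^*=\Hom_\C(E,\C)$ be the algebraic dual, and let $e(\mathfrak p)=\depth_{\mathfrak p}E^*$. If $P$ is a bounded complex of finite free modules, then $(P\otimes E)^*=\Hom_R(P,E^*)$. The complex $P\otimes k(\mathfrak p)$ splits, and its top cohomological degree is $\sup P_{\mathfrak p}$ by Nakayama's lemma. Adjunction therefore gives
\begin{equation}\label{depth}
\depth_{\mathfrak p}(P\otimes E)^*=e(\mathfrak p)-\sup P_{\mathfrak p},\qquad
\sup(P\otimes E)=\sup_{\mathfrak p}\big(\sup P_{\mathfrak p}-e(\mathfrak p)\big).
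\end{equation}

Taking for $P$ a resolution of $S$, we get $w(S)=\inf_{\mathfrak p\in\supp S}e(\mathfrak p)$. The Koszul complex of $\zeta_1,\dots,\zeta_n$ on $E$ is the de Rham complex. This proves (1).

Taking for $P$ the dual of a resolution of $M$, we get $\cd(\Omega,M)=\sup_{\mathfrak p}(\pd M_{\mathfrak p}-e(\mathfrak p))$. Projective dimension does not decrease when $\mathfrak p$ grows. Also, if $\pd M_{\mathfrak p}=k$, then $\mathfrak p$ lies on a component $Z$ of $\supp\Ext^k(M,R)$, and $\pd M_Z\ge k$. These facts give the first formula in (2). The second is the Auslander--Buchsbaum formula.

For (3), suppose $i=w(S)<i_0$. Let $P$ be a graded resolution of $S$, with basis elements $e_\alpha$ of degrees $d_\alpha$. The operator $\theta(fe_\alpha)=(d_\alpha f-x\cdot\nabla f)e_\alpha$ commutes with the differential of $P\otimes E$, and $[\theta,\zeta_j]=\zeta_j$. Hence each $\zeta_j$ is nilpotent on the finite-dimensional space $\Tor_i(S,E)$. So $\mathfrak m=(\zeta_1,\dots,\zeta_n)$ is associated to its dual. By \eqref{depth}, $i=e(\mathfrak m)=n-b(\Omega)$.
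\end{proof}

\subsection{The characteristic cone of the octonionic Hessian complex}
In this subsection $\zeta=(\zeta_1,\zeta_2)\in\Oc_\C^2$, and octonionic conjugation is extended complex linearly. Put $p=(\zeta_i\bar\zeta_j)\in\mathcal H_2(\Oc_\C)$. The operators of \eqref{co} are $\mathcal D_j=P_j(\partial)$, where
\begin{equation}\label{symbols}
\begin{gathered}
P_0f=pf,\qquad P_1u=(u-\tr u)\zeta,\qquad P_2v=2\big(pv-(\zeta\cdot v)\zeta\big),\\
P_3=-P_1^t,\qquad P_4=P_0^t .
\end{gathered}
\end{equation}
These are the formulas of \cite{SW}, with $P_2$ rewritten by the identity $(a\bar b)c+(a\bar c)b=2(b\cdot c)a$. By \cite[Proposition 3.1]{SW}, $P_{j+1}P_j=0$.

We use the following standard facts (see \cite{Al,MWZ}). The group ${\rm Spin}(9)$ acts orthogonally on $\Oc^2$ and transitively on the unit sphere. It preserves $\mathcal H_2(\Oc)\subset{\rm End}_\R(\Oc^2)$ under conjugation, and the orbit of ${\rm diag}(1,0)$ spans this space. Since $\langle p,u\rangle=\zeta\cdot u\zeta$, all the maps \eqref{symbols} are equivariant.

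The cone $\{p=0\}$ is the cone of pure spinors in dimension ten, whose free resolution is known (see \cite{CR}). We verify directly what we need.

\begin{prop}\label{cone}
Let $M$ be the quotient of $R$ by the ten components of $p$, and let $Z=\supp M$. Then $Z$ is an irreducible regular cone of dimension $11$, and its Levi forms are the forms \eqref{Lu}. The transpose of \eqref{symbols} is a free resolution of $M$, and $M$ is Cohen--Macaulay. For $l\ge0$ and $j>0$,
\begin{equation}\label{normal}
H^0(\Pj(Z),\mathcal O(l))=M_l,\qquad H^j(\Pj(Z),\mathcal O(l))=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $0\ne\zeta\in Z$. Since $\zeta\cdot\zeta=\tr p=0$, we have $\re\zeta\ne0$. We may rotate and rescale so that $\re\zeta=(1,0)$. Then $p=0$ means exactly that $\zeta=(1+iu,0)$ with $u\in S^6$. Thus $Z\setminus\{0\}$ is an $S^6$-bundle over $\R^{16}\setminus\{0\}$, connected and of real dimension $22$. At this point the gradients of the ten quadrics span
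\[
\mathcal H_2(\Oc_\C)\zeta=\C(1+iu)\oplus\{X+iXu:X\in\Oc\}.
\]
This space has complex dimension $5$. So the scheme $\{p=0\}$ is smooth at $\zeta$, and the displayed space is $N_\zeta$. It contains no nonzero real vector, and $K$ is its second summand. This proves the assertions about $Z$.

If $p\ne0$, we may rotate so that $\zeta_1\bar\zeta_1\ne0$. Then $P_1$ is injective on the matrices with $u_{11}=0$, and $P_2$ is injective on $\{(v_1,0):v_1\cdot\zeta_1=0\}$. The ranks of the five maps are therefore at least $1,9,7,9,1$. The spaces have dimensions $1,10,16,16,10,1$, so the symbol sequence is exact outside $Z$. A complex of finite free modules of length $5$ that is split exact outside a set of codimension $5$ is acyclic \cite{BE}. Hence we have a resolution, and $\pd M=5=\codim Z$.

The generators of this resolution have degrees $0,2,3,5,6,8$. For $l\ge0$ and $k\le8$, the sheaf $\mathcal O(l-k)$ has no higher cohomology on $\Pj^{15}$. Sheafifying the resolution gives \eqref{normal}.
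\end{proof}

\section{The Penrose transform and its Levi form}

\subsection{The transform}
Fix an irreducible cone $Z\subset\C^n$ of dimension $d\ge1$ and codimension $c$, with no nonzero real point. By Hironaka's theorem there are a projective manifold $Y$ and a birational morphism $\pi:Y\to\Pj(Z)$ with two properties. It is an isomorphism over the smooth locus, and the spaces $T_\zeta Z$ extend to a holomorphic subbundle $T\subset Y\times\C^n$. If $\Pj(Z)$ is smooth we take $Y=\Pj(Z)$.

Let $L=\pi^*\mathcal O(-1)\subset T$ and $Q=\C^n/L$. The conormal pairs are the pairs $(\zeta,T_y^\perp)$ with $0\ne\zeta\in L_y$. By continuity, $d\pi$ takes values in $\Hom(L,T/L)$.

On $\R^n\times Y$ consider the bundle of complex vectors
\[
\mathcal V=L^\perp\oplus T^{0,1}Y,\qquad r={\rm rank}\,\mathcal V=n+d-2 .
\]
Given a holomorphic line bundle $A$ on $Y$, a \emph{$j$-form} will mean a section of $\Lambda^j\mathcal V^*\otimes A$. Let $q_1,\dots,q_n$ be the images of the standard basis in $Q=(L^\perp)^*$, and put
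\[
D=\bar\partial_Y+d_Q,\qquad d_Q=\sum_kq_k\wedge\frac{\partial}{\partial x_k}.
\]
This is exterior differentiation modulo $L$ and the $(1,0)$-forms on $Y$. We denote its smooth cohomology by $H^j(\Omega\times Y,A)$.

\begin{prop}\label{penrose}
Suppose that $H^j(Y,A\otimes L^{-l})=0$ for all $j,l\ge1$. Then $S_A=\bigoplus_{l\ge1}H^0(Y,A\otimes L^{-l})$ is a finitely generated graded module with support $Z$, and
\begin{equation}\label{PT}
\Tor^R_{n-1-j}(S_A,E)\cong H^j(\Omega\times Y,A).
\end{equation}
The isomorphism is induced by differential operators in $x$ whose coefficients depend only on $y$.
\end{prop}

\begin{proof}
The first assertion holds because $\pi_*A$ is coherent with support $\Pj(Z)$. Let $\mathcal A$ be the space of smooth $(0,\bullet)$-forms on $Y$ with values in $\Lambda^\bullet Q\otimes A$. Our complex is $C^\infty(\Omega,\mathcal A)$. By Hodge theory on $Y$, the inclusion $E\otimes_\C\mathcal A\subset C^\infty(\Omega,\mathcal A)$ induces an isomorphism on $\bar\partial_Y$-cohomology. The double complexes are bounded, so the same is true for $D$.

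Now $E\otimes_\C\mathcal A=E\otimes_R(R\otimes_\C\mathcal A)$, and $R\otimes_\C\mathcal A$ is a bounded complex of free $R$-modules. At $y\in Y$, its differential $d_Q$ is the Koszul differential of $n-1$ independent linear equations of the line $L_y$. So it is exact except in degree $n-1$, where its cokernel is
\[
\det Q\otimes\bigoplus_{l\ge0}L^{-l}=\bigoplus_{l\ge1}L^{-l}.
\]
Each graded piece is a complex of vector bundles of finite rank, so the same description holds for smooth sections. Taking $\bar\partial_Y$-cohomology next, we see that the only cohomology of $R\otimes_\C\mathcal A$ is $S_A$, in degree $n-1$. Hence this complex is homotopy equivalent to a shifted free resolution of $S_A$. Tensoring the equivalence with $E$ proves the proposition.
\end{proof}

Fix a positive line bundle $B$ on $Y$, with K\"ahler curvature form $\omega_Y$. Since $L^{-1}$ is semipositive, Kodaira's vanishing theorem shows that the hypothesis holds for $A=B^m$ with $m$ large.

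\subsection{Local complex coordinates}
Over a small open subset of $Y$ write $\pi(y)=[\zeta(\eta)]$, where $\eta=\eta(y)$ are affine coordinates on $\Pj^{n-1}$. The real and imaginary parts of $\zeta(\eta)$ are independent. We can therefore complete $w=x\cdot\zeta(\eta)$ by $n-2$ fixed real linear functions $t$ of $x$ to get coordinates $(w,t,y)$. In these coordinates $\mathcal V$ is spanned by $\partial_{\bar w},\partial_t,\partial_{\bar y}$, and $D=\bar\partial_{w,y}+d_t$.

Introduce auxiliary variables $t'\in\R^{n-2}$ and put $z=t/2+it'$. Our forms become the $(0,j)$-forms in $(w,z,y)\in\C^r$ that are independent of $t'$, and $D$ becomes $\bar\partial$. We call this the \emph{local complexification}.

The complex $D$ is elliptic. A parametrix of its Laplacian gives
\begin{equation}\label{param}
DG+GD=I-\mathcal S,
\end{equation}
where $G$ is pseudodifferential, $\mathcal S$ is smoothing, and both kernels are supported as near the diagonal as we wish. In particular, a smooth form with a distributional primitive has a smooth primitive.

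Put
\[
\widehat{\mathcal V}=L^\perp\oplus\overline{\Hom(L,T/L)},\qquad J={\rm id}\oplus\overline{d\pi}:\mathcal V\to\widehat{\mathcal V}.
\]
The map $J$ is an isomorphism over the smooth locus. A real function $\varphi(x)$ is a smooth function of the variables $W=(w,z,\eta)$, and $\widehat{\mathcal V}$ is a subbundle of the span of the $\partial/\partial\bar W_\alpha$. The complex Hessian of $\varphi$ in $W$ thus restricts to a Hermitian form $\ell_\varphi$ on $\widehat{\mathcal V}$. The complex Hessian in $(w,z,y)$ is $J^*\ell_\varphi$.

Suppose $\nabla\varphi(x)\ne0$. We call $(x,y)$ \emph{characteristic} for $\varphi$ if $\partial\varphi/\partial t=0$ there. Equivalently, $\nabla\varphi(x)=\re\zeta$ for some $\zeta\in L_y$.

\begin{lem}\label{levi}
At a characteristic point, $\ell_\varphi$ is independent of the chart. It is equivalent to the direct sum of $\varphi''|_N$, where $N=T_y^\perp$, and a nondegenerate form of signature $(d-1,d-1)$. If $K\ne N$, the same holds for its restriction to $\ker d\varphi$, with $K$ in place of $N$.
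\end{lem}

\begin{proof}
Let the point be $(x_0,y_0)$, and rescale $\zeta(\eta)$ by a constant so that it equals $\zeta$ there. The function $\re((x-x_0)\cdot\zeta(\eta))$ is pluriharmonic in $W$. Subtracting it from $\varphi$ produces a critical point, at which the Hessian may be computed in the coordinates $(x,\eta)$. Identifying $\Hom(L_y,T_y/L_y)$ with $T_y/L_y$ by evaluation at $\zeta$, we find
\[
\ell_\varphi(v,\bar\xi)=\varphi''(v)-\re(v\cdot\xi),\qquad v\in\zeta^\perp,\quad\xi\in T_y/L_y .
\]
A complement of $N$ in $\zeta^\perp$ is dual to $T_y/L_y$. On the sum of this complement and $\overline{T_y/L_y}$, the form has signature $(d-1,d-1)$. The $\ell_\varphi$-orthogonal complement of that sum is a graph over $N$, on which the form is $\varphi''(v)$.

If $K\ne N$, then $K$ has codimension $d-1$ in $\zeta^\perp\cap(\re\zeta)^\perp$. The same argument applies to this space.
\end{proof}

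\section{The weighted estimate and the finiteness theorem}

Fix $q\ge0$ and put $s=d-1+q$. Let $\varphi:\Omega\to[0,a_\infty)$ be smooth and proper. Assume that on a shell $\{\varphi\ge a\}$ we have $d\varphi\ne0$ and
\begin{equation}\label{convex}
\begin{gathered}
\varphi''|_N\text{ has at most $q$ nonpositive eigenvalues}\\
\text{for every conormal pair $(\zeta,N)$ with $\re\zeta=\nabla\varphi(x)$.}
\end{gathered}
\end{equation}
We consider two cases.
\begin{itemize}
\item[(A)] The function $\varphi$ is smooth on $\overline\Omega$, the assumptions hold up to $\partial\Omega$, and $A=B^m$ with $m$ sufficiently large.
\item[(B)] The variety $\Pj(Z)$ is smooth and $A$ is arbitrary. In this case we put $m=0$.
\end{itemize}

\begin{prop}\label{finite}
In either case, $H^j(\Omega\times Y,A)$ is finite-dimensional for $j>s$. The same is true for $\Omega'=\{\varphi<a'\}$ when $a<a'<a_\infty$. Moreover, the closed $s$-forms on $\Omega\times Y$ are $C^\infty$-dense in those on $\Omega'\times Y$.
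\end{prop}

\subsection{The weighted estimate}
By Lemma \ref{levi}, $\ell_\varphi$ has at most $s$ nonpositive eigenvalues at each characteristic point of the shell. There is a smooth metric $g$ on $\widehat{\mathcal V}$ for which the increasingly ordered eigenvalues at these points satisfy
\begin{equation}\label{eigen}
\mu_1>-\frac1{2r},\qquad\mu_{s+1}>1 .
\end{equation}
To construct it, use any metric to regard $\ell_\varphi$ as an endomorphism. On the characteristic set choose a continuous $\kappa>0$ below its $(s+1)$-st eigenvalue, and take $g=\kappa I+2r\max(-\ell_\varphi,0)$. Then extend and smooth $g$. In case (A) we do this up to the boundary. If $s\ge r$, there are no forms of degree above $s$ and no estimate is needed.

For a smooth nonincreasing function $\sigma:[0,a_\infty)\to(0,1]$, put
\[
\chi(v)=\int_0^v\sigma^{-2},\qquad\tau=\sigma(\varphi)^{-2},\qquad h=\tau J^*g+m\omega_Y .
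\]
Then $\chi$ is convex, and $h$ is a positive definite metric on $\mathcal V$. Give $A$ the metric induced from $B$ in case (A), and any metric in case (B). Define
\[
\|u\|^2=\int_{\Omega\times Y}|u|_h^2\,e^{-\chi(\varphi)}\,dx\,dV_Y,
\]
with $dV_Y$ a fixed volume form. Let $D^*$ be the formal adjoint of $D$. Fix $a_1\in(a,a_\infty)$ and put $\mathcal K=\{\varphi\le a_1\}\times Y$.

\begin{lem}\label{estimate}
There are a constant $C$ and a positive continuous function $\sigma_0$ on $[0,a_\infty)$ with the following property. If $\sigma+|\sigma'|\le\sigma_0$ and $j>s$, then
\begin{equation}\label{basic}
\|u\|^2\le C\big(\|Du\|^2+\|D^*u\|^2+\|1_{\mathcal K}u\|^2\big)
\end{equation}
for every $j$-form $u$ such that $u$ and the distributions $Du$, $D^*u$ have finite norms.
\end{lem}

\begin{proof}
Call a quantity on the shell \emph{negligible} if it is bounded by
\[
C(x)(\sigma+|\sigma'|)(\varphi)+C'm^{-1/2},
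\]
with the last term omitted in case (B). Here $C(x)$ is locally bounded, $C'$ is constant, and neither depends on $\sigma$ or $m$. Negligible quantities become uniformly small if we choose first $m$ large and then $\sigma_0$ small.

Cover the shell by a locally finite family of coordinate patches, finite in case (A). Choose them so that on each patch either \eqref{eigen} holds throughout, or some $\partial\varphi/\partial t_k$ has no zero. Let $\sum\beta_i^2=1$ be a subordinate partition of unity.

We have $|dW_\alpha|_h\le C\sigma$. Also $|dy|_h\le Cm^{-1/2}$ in case (A), and $|dy|_h\le C\sigma$ in case (B). So $|d\beta_i|_h$ is negligible, and so is $|d\log\tau|_h\le C|\sigma'|$. Extend $g$ to the span of the $\partial/\partial\bar W_\alpha$. In the local complexification the fundamental form of $h$ is then
\[
\omega_h=i\tau\sum g_{\alpha\beta}\,dW_\alpha\wedge d\bar W_\beta+m\omega_Y,
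\]
where $(g_{\alpha\beta})$ is a fixed smooth positive definite matrix. Since $dW_\alpha$ and $\omega_Y$ are closed,
\begin{equation}\label{torsion}
|d\omega_h|_h\le C\Big(|d\log\tau|_h+\sum|dg_{\alpha\beta}|_h\Big),
\end{equation}
which is negligible. This bound holds along the exceptional set as well.

\emph{Patches where \eqref{eigen} holds.} We use the following consequence of the Bochner--Kodaira--Nakano identity with torsion \cite[Chapter VII, \S1]{De} and the Cauchy--Schwarz inequality. On a Hermitian $r$-fold, let $U$ be a compactly supported $(r,j)$-form with values in a line bundle whose curvature eigenvalues are $\gamma_1\le\dots\le\gamma_r$. Then
\begin{equation}\label{BKN}
2\big(\|\bar\partial U\|^2+\|\bar\partial^*U\|^2\big)\ge\int\big(\gamma_1+\dots+\gamma_j-C_r|d\omega_h|_h^2\big)|U|^2dV_h .
\end{equation}
Apply this to $U=dw\wedge dz\wedge dy\wedge u$, taking $t'$ modulo a lattice. The density $|U|_h^2dV_h$ is a constant multiple of $|u|_h^2$ times Lebesgue measure. Our norm therefore corresponds to a weight $\chi(\varphi)+\Phi(y)$. The term $\Phi$ comes from the metric of $A$, from $dV_Y$, and from the Jacobian of $x\mapsto(w,t)$. By convexity of $\chi$, the curvature is at least
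\[
\tau J^*\ell_\varphi+m\omega_Y-C\omega_Y .
\]
The last term is a negligible multiple of $h$. By \eqref{eigen}, the sum of the first two is at least $-h/(2r)$. It is also at least $h$ on a subspace of codimension at most $s$, namely the inverse image under $J$ of a subspace on which $\ell_\varphi\ge g$. Thus $\gamma_1+\dots+\gamma_j\ge1/2$ up to a negligible error. From \eqref{torsion} and \eqref{BKN} we get
\begin{equation}\label{local}
\|u\|^2\le8\big(\|Du\|^2+\|D^*u\|^2\big)
\end{equation}
for smooth $u$ compactly supported in the patch.

\emph{Patches where $V\varphi\ne0$ for some $V=\partial/\partial t_k$.} Put $f=(\tau V\varphi)^{-1}$. We have $|V|_h\le C/\sigma$, and $f$ is a function of $W$. Hence
\[
|Vf|+|f|\,|Vh|_h+|V|_h|df|_h\le C\sigma(\sigma+|\sigma'|),\qquad|f|\,|V|_h\le C\sigma .
\]
Integration by parts in $t_k$ gives $\|u\|^2=2\re(Vu,fu)$ up to a negligible multiple of $\|u\|^2$. Cartan's formula $V=D\iota_V+\iota_VD$ gives
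\[
(Vu,fu)=(\iota_VDu,fu)+(\iota_Vu,D^*(fu)).
\]
The right side is a negligible multiple of $\|u\|(\|Du\|+\|D^*u\|+\|u\|)$. So \eqref{local} holds here too.

Apply \eqref{local} to the forms $\beta_iu$ and absorb the negligible terms containing $d\beta_i$. This gives \eqref{basic}, without its last term, for test forms supported in $\{\varphi>a\}$. A cutoff between the levels $a$ and $a_1$ gives \eqref{basic} for all test forms. Finally, decrease $\sigma_0$ so that an exhausting sequence of cutoffs depending on $\varphi$ has $h$-gradient at most $1$. These cutoffs and Friedrichs' lemma give the general case.
\end{proof}

We call $\sigma$ \emph{admissible} if it satisfies the condition of Lemma \ref{estimate}.

\subsection{Finiteness and approximation}
\begin{proof}[Proof of Proposition \ref{finite}]
By \eqref{basic}, interior ellipticity and Rellich's lemma, the $L^2$ cohomology in each degree $j>s$ is finite-dimensional for every admissible $\sigma$ (see \cite[\S1.1]{H}). Admissible weights $\chi$ can grow arbitrarily fast, and $|u|_h$ decreases when $\sigma$ decreases. So any sequence of smooth closed $j$-forms has finite norms for a single admissible $\sigma$. By \eqref{param}, the classes of these forms span a finite-dimensional subspace of $H^j(\Omega\times Y,A)$. This proves finiteness. The same proof applies to $\Omega'$, with $a'$ in place of $a_\infty$.

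For density, let $\gamma$ be a compactly supported current in $\Omega'\times Y$ that annihilates the closed $s$-forms on $\Omega\times Y$. By the Hahn--Banach theorem, it suffices to show that $\gamma$ annihilates those on $\Omega'\times Y$. Finiteness in degree $s+1$ implies that $D$ has closed range. Hence $\gamma=D^tl$ for a compactly supported current $l$ in $\Omega\times Y$. By the transpose of \eqref{param}, we may replace $\gamma,l$ by $\mathcal S^t\gamma,\mathcal S^tl$ and assume that both are smooth. Choose $a<a_1<a_2<a'$ with $\supp\gamma\subset\{\varphi<a_2\}\times Y$.

Take admissible functions $\sigma_k=\sigma_\infty+\sigma/k$, where $\sigma_\infty$ is smooth, nonincreasing, and positive exactly on $[0,a_2)$. The dual Hilbert norms $\|\cdot\|_k$ on currents increase with $k$. The metrics and weights converge smoothly on $\{\varphi<a_2\}$, and $\chi_k\to\infty$ on $(a_2,a_\infty)$. In particular $\|\gamma\|_k$ is bounded.

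Let $l_k$ be the distributional solution of $D^tl_k=\gamma$ with least $k$-th norm. It is orthogonal to every closed current of finite $k$-th norm. The $(s+1)$-form representing $l_k$ is therefore closed, and its image under $D^*$ represents $\gamma$. By \eqref{basic},
\begin{equation}\label{lk}
\|l_k\|_k\le C\big(1+\|1_{\mathcal K}l_k\|_k\big).
\end{equation}

Suppose that $\|l_k\|_k\to\infty$ along a subsequence, and put $\hat l_k=l_k/\|l_k\|_k$. A further subsequence converges weakly in each fixed norm to a closed current $\hat l$, with $\|\hat l\|_j\le1$ for all $j$. By interior ellipticity the convergence is strong on $\mathcal K$. Hence $\hat l\ne0$ by \eqref{lk}. Minimality gives $(\hat l_k,\hat l)_k=0$. For $k>j$, the Cauchy--Schwarz inequality for the nonnegative form $(\cdot,\cdot)_k-(\cdot,\cdot)_j$ now yields
\[
|(\hat l_k,\hat l)_j|\le\big(\|\hat l\|_k^2-\|\hat l\|_j^2\big)^{1/2}.
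\]
Letting $k\to\infty$ and then $j\to\infty$ gives $\hat l=0$, a contradiction.

So $\|l_k\|_k$ is bounded. A weak limit $l_\infty$ satisfies $D^tl_\infty=\gamma$ and $\sup_j\|l_\infty\|_j<\infty$. It must vanish where $\varphi>a_2$, so it has compact support in $\Omega'\times Y$. Thus $\gamma$ annihilates the closed forms there.
\end{proof}

\subsection{Exhaustion functions}
Suppose that a function $\psi$ satisfies \eqref{convex} with $K$ in place of $N$. Then $\theta(\psi)$ satisfies \eqref{convex} itself, provided $\theta'>0$ and $\theta''/\theta'$ is large enough. Indeed, a large multiple of $|v\cdot\nabla\psi|^2$ supplies one more positive direction when $K\ne N$. The triples $(x,\zeta,N)$ over a compact set form a compact set, so the required bound is locally uniform.

In particular, case (A) applies with $q=q^+(Z)$ and $\varphi=e^{C\rho}$ for large $C$. For regular cones we can also handle zero eigenvalues.

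\begin{lem}\label{exhaust}
Let $Z$ be regular and $q=q(Z)$. For small $\varepsilon_0>0$, the function
\[
\psi=-\log(-\rho)+\varepsilon_0|x|^2
\]
satisfies \eqref{convex} near $\partial\Omega$, with $K$ in place of $N$. Hence case {\rm(B)} applies to a function $\varphi=\theta(\psi)$.
\end{lem}

\begin{proof}
The map $\re:Z\setminus\{0\}\to\R^n\setminus\{0\}$ is proper by ellipticity. It is a submersion because $N_\zeta$ has no nonzero real vector. In particular it is surjective. Since $Z$ is simple, the spaces $K_\zeta=N_\zeta\cap(\re\zeta)^\perp$ form a smooth bundle.

Write $x=x_0-\delta\nu$ with $x_0\in\partial\Omega$ and $\nu=\nu(x_0)$. Let $H$ be the Hessian of $\rho$ at $x_0$. At $x$, the function $\rho$ has gradient $\nu$ and Hessian $H(I-\delta H)^{-1}$. For small $\delta$ this gives
\[
\delta\nabla\psi=\nu+2\varepsilon_0\delta x,\qquad
\delta\psi''(v)\ge H(v)+\frac\delta2|Hv|^2+2\varepsilon_0\delta|v|^2,
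\]
where $H(v)=Hv\cdot\bar v$.

Let $\zeta'\in Z$ satisfy $\re\zeta'=\delta\nabla\psi$. Lifting a segment through the submersion, we find $\zeta\in Z$ with $\re\zeta=\nu$ and $|\zeta-\zeta'|\le C\varepsilon_0\delta$. The Hermitian projection $v\mapsto v^0$ from $K_{\zeta'}$ to $K_\zeta$ satisfies $|v-v^0|\le C\varepsilon_0\delta|v|$. On a subspace of codimension at most $q$ we have $H(v^0)\ge0$. On that subspace,
\[
H(v)\ge-C\varepsilon_0\delta|Hv||v|-C\varepsilon_0^2\delta^2|v|^2 .
\]
Therefore $\psi''(v)\ge(2\varepsilon_0-C\varepsilon_0^2)|v|^2$ there, which is positive definite for small $\varepsilon_0$.
\end{proof}

\section{Nonvanishing and the solution of the Levi problem}

\subsection{Peak forms}
Suppose that $0\in\partial\Omega$ and put $\nu=\nu(0)$. Let $\zeta$ be a smooth point of $Z$ with $\re\zeta=\nu$ and $K\ne N$. Let $q$ be the number of negative eigenvalues of the Levi form there, and put $s=d-1+q$.

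Work in the local complexification at $(0,[\zeta])$, with centred holomorphic coordinates $X$ and a trivialization of $A$. By Lemma \ref{levi}, the ordinary Levi form of $\{\rho=0\}$ has $s$ negative eigenvalues. In the zero set of the Levi polynomial we can therefore choose a small $s$-dimensional complex disc $\Delta$ through $0$ such that
\begin{equation}\label{disc}
\rho\le-\kappa|X|^2\quad\text{on }\Delta,\qquad\text{for some }\kappa>0 .
\end{equation}
Choose a holomorphic volume form $\omega$ on $\Delta$, and $\beta\in C_c^\infty(\Delta)$ equal to $1$ near $0$. For an $s$-form $f$ put
\[
k(f)=\int_\Delta\beta f\wedge\omega .
\]
Let $k_\varepsilon$ be the translate of this current by $-\varepsilon\nu$ in the variable $x$. For small $\varepsilon>0$ it has compact support in $\Omega\times Y$. By Stokes' theorem and \eqref{disc}, the functionals $u\mapsto k_\varepsilon(Du)$ are bounded by a single continuous seminorm of $u$ on $\Omega\times Y$.

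If $H^s(\Omega\times Y,A)=0$, the open mapping theorem consequently gives a compact set $\mathcal K'\subset\Omega\times Y$ and constants $C,\mu$ such that
\begin{equation}\label{star}
|k_\varepsilon(f)|\le C\|f\|_{C^\mu(\mathcal K')}
\end{equation}
for all closed $s$-forms $f$ on $\Omega\times Y$ and all small $\varepsilon>0$. We contradict \eqref{star} by concentrating forms at the boundary, in the manner of \cite{AFN}.

\begin{lem}\label{peak}
Suppose that the Levi form at $(0,\zeta)$ is nondegenerate and that $H^{s+1}(\Omega\times Y,A)$ is finite-dimensional. Let $\Delta$ be any small $s$-dimensional disc satisfying \eqref{disc}, and let $\mathcal K'\subset\Omega\times Y$ be compact. For every sufficiently small $\varepsilon>0$ there are closed $s$-forms $f_\tau$ on $\Omega\times Y$, $\tau\in\mathbb N$, that tend to $0$ with all derivatives on $\mathcal K'$, while $k_\varepsilon(f_\tau)\to1$.
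\end{lem}

\begin{proof}
Choose holomorphic coordinates $X=(X_0,X',X'')$ in which
\[
\rho=\re X_0+\ell_\rho(X)+O(|X|^3).
\]
By nondegeneracy we can arrange that $X''\in\C^s$ restricts to coordinates on $\Delta$ at $0$, and that $\ell_\rho$ is positive definite on $\{X_0=0,\ X''=0\}$. For large $C_0$, the function
\[
\Psi=X_0+C_0X_0^2-C_0|X''|^2
\]
satisfies, near $0$ and for some $\kappa'>0$,
\begin{equation}\label{phase}
\begin{aligned}
\re\Psi&=\rho+2C_0\rho^2-\ell_\rho(X)-C_0|X_0|^2-C_0|X''|^2+O(|X|^3)\\
&\le\rho+2C_0\rho^2-\kappa'|X|^2 .
\end{aligned}
\end{equation}
Take a cutoff $\beta_1$, equal to $1$ near $0$ and supported where \eqref{phase} holds and $4C_0|\rho|<1$. Let $T_{t'}$ denote translation in the auxiliary variables, and put
\[
F_\tau=\int_{\R^{n-2}}T_{t'}^*\big(\beta_1e^{\tau\Psi}\,d\bar X''_1\wedge\dots\wedge d\bar X''_s\big)\,dt' .
\]
This is an $s$-form on $\R^n\times Y$. Only derivatives of $\beta_1$ contribute to $DF_\tau$.

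The number $k(F_\tau)$ is an integral over $\Delta\times\R^{n-2}$ with phase $\Psi(T_{t'}X)$, and its amplitude is nonzero at the origin. Since $\rho$ is invariant under $T_{t'}$, \eqref{disc} and \eqref{phase} bound the real part of the phase by $-\kappa''(|X|^2+|t'|^2)$ with $\kappa''>0$. The origin is a critical point of the phase. Indeed, $dX_0=2\partial\rho$ vanishes on $T_0\Delta$ by \eqref{disc}, and on $\partial/\partial t'$ because the point is characteristic. Rescaling by $\tau^{-1/2}$ and using dominated convergence, we get
\[
\tau^{s+(n-2)/2}k(F_\tau)\longrightarrow C_1 .
\]
Here $C_1\ne0$, because the integral of a complex Gaussian whose exponent has negative definite real part is nonzero.

Let $G_\tau$ be the translate of $C_1^{-1}\tau^{s+(n-2)/2}F_\tau$ by $-\varepsilon\nu$. Then $k_\varepsilon(G_\tau)\to1$. Translation changes $\rho$ by $O(\varepsilon)$. For small $\varepsilon$, \eqref{phase} therefore shows that $G_\tau\to0$ with all derivatives on $\mathcal K'$. As $d\beta_1$ vanishes near $0$, it also shows that $DG_\tau\to0$ in $C^\infty(\Omega\times Y)$. Since $D$ has closed range, there are $u_\tau\to0$ with $Du_\tau=DG_\tau$. Take $f_\tau=G_\tau-u_\tau$.
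\end{proof}

\begin{prop}\label{nonvan}
The estimate \eqref{star} is impossible in each of the following cases:

{\rm(1)} the Levi form at $(0,\zeta)$ is nondegenerate and $H^{s+1}(\Omega\times Y,A)$ is finite-dimensional;

{\rm(2)} $Z$ is regular and $q=q(Z)$.
\end{prop}

\begin{proof}
Case (1) is Lemma \ref{peak}. In case (2), let $\Omega'$ be the sublevel set of the function $\psi$ of Lemma \ref{exhaust} whose boundary passes through $-\delta\nu$. For small $\delta>0$ we have $\mathcal K'\subset\Omega'\times Y$. The translate $\Omega'+\delta\nu$ has defining function
\[
\rho_\delta(x)=(1-2\varepsilon_0\delta^2)^{-1}\Big(\rho(x-\delta\nu)+\delta e^{\varepsilon_0(|x-\delta\nu|^2-\delta^2)}\Big).
\]
It satisfies $\rho_\delta(0)=0$, $\nabla\rho_\delta(0)=\nu$ and $\rho_\delta-\rho=O(\delta|x|^2)$. So \eqref{disc} holds for $\rho_\delta$ on the same disc, with $\kappa/2$.

The Levi form of $\rho_\delta$ at $(0,\zeta)$ has at least $q$ negative eigenvalues by continuity. It has at most $q$ nonpositive eigenvalues by Lemma \ref{exhaust}. Hence it is nondegenerate. By Proposition \ref{finite}, Lemma \ref{peak} applies to $\Omega'+\delta\nu$; its proof works for any defining function. We obtain closed forms on $\Omega'\times Y$ that violate \eqref{star} for the current $k_{\delta+\varepsilon}$, which is supported in $\Omega'\times Y$. By the density statement of Proposition \ref{finite}, some closed form on $\Omega\times Y$ violates it as well.
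\end{proof}

\subsection{The cohomological dimension}
\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $Z$ be a characteristic cone of codimension $c$, and take $A=B^m$ with $m$ large. Under \eqref{PT}, the degree $s=d-1+q$ corresponds to $\Tor_{c-q}$. Case (A) of Proposition \ref{finite} and Proposition \ref{alg}(3) give the first inequality in
\begin{equation}\label{width}
\min\{c-q^+(Z),\,n-b(\Omega)\}\le w(Z)\le c-q^-(Z).
\end{equation}
For the second, we may assume that $q=q^-(Z)$ is finite. If $w(Z)>c-q$, then $H^j(\Omega\times Y,A)=0$ for all $j\ge s$. So \eqref{star} holds at a point where $q^-(Z)$ is attained, contrary to Proposition \ref{nonvan}(1).

Now insert \eqref{width} into Proposition \ref{alg}(2). The term for $\{0\}$ is $b(\Omega)-\depth M$. It dominates each number $\pd M_Z-(n-b(\Omega))$, because $\pd M_Z\le\pd M=n-\depth M$. This proves (1).

(2) There are finitely many cones, so it suffices to treat one of them. We show that every nonempty open set of domains has a nonempty open subset on which $q^-(Z)=q^+(Z)$. Since $Z$ is simple, $K$ depends continuously on the conormal pair. By compactness, $q^+(Z)$ is upper semicontinuous in $\Omega$. Passing to the subset where it is smallest, we may assume that it is constant.

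Let it be attained at $(x_0,\zeta,N)$. Replace $\rho$ near $x_0$ by $\rho-\varepsilon|x-x_0|^2$ with $\varepsilon>0$ small. The Levi form becomes nondegenerate with $q^+(Z)$ negative eigenvalues. The second fundamental form at $x_0$ also becomes nondegenerate, so the Gauss map is a local diffeomorphism there. Choose a smooth point $\zeta'$ with $|\re\zeta'|=1$ and with $(\zeta',N_{\zeta'})$ close to $(\zeta,N)$. For the perturbed domain and all nearby domains, $\re\zeta'$ is the normal at a point close to $x_0$. The Levi form there is still nondegenerate with $q^+(Z)$ negative eigenvalues. Hence $q^-(Z)=q^+(Z)$ for these domains.

(3) For a regular cone, use Lemma \ref{exhaust}, case (B) of Proposition \ref{finite}, and Proposition \ref{nonvan}(2). The argument in (1) then gives \eqref{width} with $q(Z)$ on both sides, and \eqref{formula} follows.

Suppose that $M$ is Cohen--Macaulay of dimension $d\ge1$. The characteristic cones are the components of its support. They have dimension $d$, and $\depth M_Z=0$, $\depth M=d$. It remains to show that $b(\Omega)\le d+q(Z)$.

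Since $\re$ is surjective, every boundary point carries a Levi form, on a space of dimension $c-1$. So the second fundamental form has at most
\[
(n-1)-(c-1-q(Z))=d+q(Z)
\]
negative eigenvalues. Morse theory for a generic linear function on $\overline\Omega$ attaches cells only at boundary points where its gradient is an inner normal. The dimension of each cell is the number of negative principal curvatures at that point. Hence $b(\Omega)\le d+q(Z)$.
\end{proof}

\subsection{The octonionic Hessian equations and OPH functions}
\begin{proof}[Proof of Theorem \ref{oct}]
Complexification does not change which cohomology groups vanish. So (1) follows from Proposition \ref{cone} and Theorem \ref{main}(3).

Every orthonormal pair $X,X'\in\Oc$ satisfies $X'=Xu$ with $u=\bar XX'\in S^6$. Thus all the forms $\mathcal L_u$ are positive semidefinite exactly when $\rho''$ has nonnegative trace on every real $2$-plane in $\Lambda$. This is \eqref{twoconvex}, and (2) follows.

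For (3), take $q=0$, $s=10$ and $A=L$. By \eqref{normal}, Proposition \ref{penrose} applies with $S_A=M$. Since $P_4^t=P_0$, the space $\Tor_5(M,E)$ consists of the complex-valued OPH functions on $\Omega$. Hence there is a differential operator $U\mapsto f_U$ in $x$ such that
\begin{equation}\label{surj}
(U,u)\longmapsto f_U+Du
\end{equation}
maps the pairs consisting of an OPH function and a $9$-form onto the closed $10$-forms on $\Omega\times Y$.

Let $\mathcal B$ be a ball centred at a boundary point. Suppose that every OPH function on $\Omega$ extends from $\Omega\cap\mathcal B$ to $\mathcal B$. The extension is unique because OPH functions are harmonic. It is continuous by the closed graph theorem. Construct the currents $k_\varepsilon$ at the centre of $\mathcal B$, with supports in a fixed compact subset of $\mathcal B\times Y$. Then $k_\varepsilon(f_U+Du)$ is bounded by a single continuous seminorm of $(U,u)$. The open mapping theorem for \eqref{surj} gives \eqref{star}, contrary to Proposition \ref{nonvan}(2).

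The real OPH functions that extend to $\mathcal B$ therefore form a proper subspace. This subspace is a continuous linear image of a Fr\'echet space, so it is meagre. Apply Baire's theorem to the balls with rational radii centred at a countable dense subset of $\partial\Omega$. This gives an OPH function that extends across no boundary point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
The boundary of $\Omega_t$ has fourteen principal curvatures equal to $1$. The remaining one is at least $-1/(t-1)$, with equality on the inner equator. For $t\ge2$, the trace on every tangent $2$-plane is nonnegative, and Theorem \ref{oct}(2) applies.

Let $t<2$, and centre the circle at the origin. At the point $(t-1,0)$ we have $\Lambda=\{0\}\times\Oc$, and $X=(0,1)$ is the direction of negative curvature. Thus $\mathcal L_u(X)=1-1/(t-1)<0$. No Levi form has two negative eigenvalues, since $\rho''$ has at most one. By Theorem \ref{oct}(1), the first cohomology of \eqref{co} is nonzero.

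Finally, for $t>8/7$ we have $\tr(\rho''|_\Lambda)\ge7-1/(t-1)>0$. When $\nu=(1,0)$, this trace is the lower diagonal entry of $\mathcal D_0\rho$. Hence $\mathcal D_0(e^{C\rho}-1)=C(\mathcal D_0\rho+C\,{\rm diag}(1,0))$ is positive definite on the boundary for large $C$.
\end{proof}

\end{document}
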